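\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{Ex}[Teo]{Example}
\newtheorem{remark}[Teo]{Remark}

\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P_f(M)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A sharp criterion for the spectral gap]{Equilibrium states for local diffeomorphisms: a sharp criterion for the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary $C^1$ local diffeomorphism of a closed manifold and an arbitrary H\"older potential. We compute the essential spectral radius of the transfer operator on H\"older spaces in terms of the folding entropy and the smallest Lyapunov exponent. We prove that the operator has a spectral gap on some H\"older space if and only if the free energy defined by the folding entropy has a single maximizing measure, which is mixing and has only positive exponents. We also find the exact range of H\"older exponents for which the gap holds. In particular, when pre-images are dense, every hyperbolic H\"older potential has a gap, however large its variation and however strongly the map contracts. Exponential decay of correlations, a central limit theorem and analyticity follow, also for skew products with contracting fibers. Finally, we disprove a conjecture of Bomfim and Carneiro in every dimension greater than one.
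\end{abstract}

\maketitle

\section{Introduction}

A chaotic map carries a great many invariant measures, and the thermodynamic formalism singles out some of them through a variational problem. For a continuous map $f$ of a compact metric space $M$ and a continuous potential $\phi:M\to\mathbb R$, an \emph{equilibrium state} is a measure attaining the topological pressure
\[
P_f(\phi)=\sup_{\mu\in\PP}\Big\{h_\mu(f)+\int\phi\,d\mu\Big\},
\]
where $\PP$ is the space of invariant probabilities with the weak* topology.

For mixing expanding maps and H\"older potentials, the theory of Sinai, Ruelle and Bowen gives a unique equilibrium state. It mixes exponentially fast, obeys a central limit theorem and depends analytically on the potential. All of this comes from the spectral gap of the transfer operator on H\"older functions. Which potentials keep this gap when the map is only a local diffeomorphism? And on which H\"older spaces?

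Ramos and Viana \cite{RV} proved existence and uniqueness of the equilibrium state for hyperbolic potentials when pre-images are dense. Pinheiro and Varandas \cite{PV} studied the larger class of expanding potentials. A spectral gap was obtained by Castro and Varandas \cite{CV} for potentials of small variation and maps whose contraction is weak; see also \cite{BCV,BBCS}. Afonso, Ramos and Siqueira \cite{AfRS}, whose paper is the starting point of this one, obtained it for hyperbolic potentials under two further inequalities. These again limit the variation of the potential and the contraction of the map.

Less is known without such smallness conditions. For smooth coverings, Campbell and Latushkin \cite{CL} bounded the essential spectral radius on $C^k$ from above. For expanding maps, Gundlach and Latushkin \cite{GL} computed it exactly. On the circle, Bomfim and Carneiro \cite{BC1} and Bomfim and Fernandes \cite{BF} tied the gap to the expansion of the equilibrium states. The closest result we know in higher dimension is in \cite{BC2}, where the bound of \cite{CL} is used to obtain a gap for smooth expanding potentials of positively expansive local diffeomorphisms. That argument relies on the absence of negative Lyapunov exponents. In another direction, Delplanque and Li \cite{DL} use symbolic dynamics to prove exponential mixing for small potentials and $C^\infty$ maps of large entropy. They allow critical points, which we do not.

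In this paper we answer the two questions above for every $C^1$ local diffeomorphism. Theorem~\ref{radius} gives the essential spectral radius exactly. Theorem~\ref{gap} gives a necessary and sufficient condition for the gap, with no assumption of expansivity, transitivity or smallness. It follows that both extra inequalities of \cite{AfRS} can be dropped, provided one allows the gap to occur for a smaller H\"older exponent. An example shows that this proviso is necessary. We also give a counterexample to the conjecture of \cite{BC1} that every non-expanding $C^2$ local diffeomorphism has a H\"older potential without a gap.

The main idea is to weight each inverse branch by the $s$-th power of the norm of its derivative. The growth rate of the resulting sums is the logarithm of the essential spectral radius on $s$-H\"older functions. It obeys a variational principle in which Ruelle's folding entropy takes the place of the metric entropy. As $s\to0$ only the maximizing measures matter, so that measures with negative exponents become harmless. The use of a small H\"older exponent to exploit contraction on average goes back to Le Page \cite{LP}. Once the gap is known, the statistical and analytic consequences are obtained by standard methods.

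Section~\ref{Definitions} contains the statements, and Section~\ref{preliminaries} the background on pressure, folding entropy and spectral theory. The two spectral theorems are proved in Section~\ref{spectral}. Sections~\ref{statistical} and~\ref{analytic} treat the statistical properties and the dependence on parameters. Section~\ref{skew} deals with skew products, and Section~\ref{examples} with examples.

\section{Definitions and main results}\label{Definitions}

Throughout, $M$ is a compact connected Riemannian manifold without boundary, of dimension $m$, and $f:M\to M$ is a $C^1$ local diffeomorphism. Each point has the same number $D$ of pre-images. Potentials are real valued, and $S_n\phi=\sum_{j<n}\phi\circ f^j$. We say that $f$ has \emph{dense pre-images} if $\bigcup_{n\geq0}f^{-n}(x)$ is dense for every $x$. This holds when $f$ is \emph{strongly topologically mixing}, that is, when every nonempty open set is mapped onto $M$ by some iterate.

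For $\mu\in\PP$ put
\begin{equation}\label{chi}
a_n(y)=\log\|Df^n(y)^{-1}\|,\qquad \chi(\mu)=-\lim_{n\to\infty}\frac1n\int a_n\,d\mu .
\end{equation}
If $\mu$ is ergodic, $\chi(\mu)$ is its smallest Lyapunov exponent, and we call $\mu$ \emph{expanding} if $\chi(\mu)>0$. Following \cite{PV}, a potential is \emph{expanding} if
\[
\sup\Big\{h_\mu(f)+\int\phi\,d\mu:\ \mu\text{ ergodic},\ \chi(\mu)\leq0\Big\}<P_f(\phi).
\]
For $\sigma\in(0,1)$ let $\Sigma_\sigma$ be the set where $\limsup\frac1nS_na_1\leq\log\sigma$. As in \cite{RV,AfRS}, $\phi$ is \emph{$\sigma$-hyperbolic} if its pressure relative to $M\setminus\Sigma_\sigma$ is smaller than $P_f(\phi)$. Such potentials are expanding (Lemma~\ref{hypexp}).

We consider two alternative hypotheses on a pair $(f,\phi)$ with $\phi$ H\"older continuous:
\begin{enumerate}[label={\textup{(H\arabic*)}},itemsep=0pt]
\item $f$ has dense pre-images and $\phi$ is expanding;
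\item there is exactly one equilibrium state, and it is mixing and expanding.
\end{enumerate}

For $s>0$ and $k=\lceil s\rceil-1$, let $\Lambda^s$ be the Banach space of complex $C^k$ functions on $M$ whose derivatives of order $k$ are $(s-k)$-H\"older. For $s\leq1$ these are the $s$-H\"older functions. We write $\|\cdot\|_s$ for the norm of $\Lambda^s$ and $\|\cdot\|_0$ for the sup norm.

\begin{maintheorem}\label{decay}
Under \textup{(H1)} or \textup{(H2)} there is a unique equilibrium state $\mu$, and the following hold for each $\alpha\in(0,1]$.
\begin{enumerate}[label={\textup{(\roman*)}},itemsep=0pt]
\item There are $C>0$ and $\tau\in(0,1)$ such that, for $\varphi\in L^\infty(\mu)$, $\psi\in\Lambda^\alpha$ and $n\geq1$,
\[
\Big|\int(\varphi\circ f^n)\psi\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|\leq C\tau^n\|\varphi\|_{L^\infty(\mu)}\|\psi\|_\alpha .
\]
Under \textup{(H1)} one may replace $L^\infty(\mu)$ by $L^1(\mu)$.
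\item If $\psi\in\Lambda^\alpha$ is real and $\int\psi\,d\mu=0$, then $S_n\psi/\sqrt n$ converges in law to a centered Gaussian of variance
\[
\tilde\sigma^2=\int\psi^2d\mu+2\sum_{n\geq1}\int\psi\,(\psi\circ f^n)\,d\mu .
\]
The variance vanishes exactly when $\psi=w\circ f-w$ with $w\in L^2(\mu)$.
\end{enumerate}
\end{maintheorem}

\subsection*{The spectrum of the transfer operator}
The transfer operator is
\[
\LL_{\phi}u(x)=\LL_{f,\phi}u(x)=\sum_{f(y)=x}e^{\phi(y)}u(y),
\]
and $\lambda_{f,\phi}=\lim\|\LL_\phi^n1\|_0^{1/n}$ is its spectral radius on $C^0(M)$. We call $s>0$ \emph{admissible} if $\phi\in\Lambda^s$ and, in case $s>1$, $f$ is of class $\Lambda^s$ in charts. Then $\LL_\phi$ is bounded on $\Lambda^s$. It has a \emph{spectral gap} there if its spectrum consists of a positive eigenvalue with spectral projection of rank one, together with a subset of a disc of smaller radius centered at zero.

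Each $\mu\in\PP$ disintegrates over the fibers of $f$: there is an essentially unique Borel function $p_\mu\geq0$ such that
\begin{equation}\label{pmu}
\sum_{f(y)=x}p_\mu(y)=1,\qquad \int u\,d\mu=\int\sum_{f(y)=x}p_\mu(y)u(y)\,d\mu(x)
\end{equation}
for all bounded Borel $u$. The \emph{folding entropy} \cite{Ru} of $\mu$ is
\[
F(\mu)=-\int\log p_\mu\,d\mu\in[0,\log D].
\]
For $s\geq0$ define
\begin{equation}\label{Q}
Q(s)=\max_{\mu\in\PP}\Big\{F(\mu)+\int\phi\,d\mu-s\chi(\mu)\Big\}.
\end{equation}
We shall see that the maximum is attained. A measure attaining $Q(0)$ is called a \emph{folding equilibrium state}. The next two theorems are our main results.

\begin{maintheorem}\label{radius}
We have $\lambda_{f,\phi}=e^{Q(0)}$. For every admissible $s$, the essential spectral radius and the spectral radius on $\Lambda^s$ are
\[
r_{\ess}(\LL_\phi|\Lambda^s)=e^{Q(s)},\qquad r(\LL_\phi|\Lambda^s)=e^{\max\{Q(0),Q(s)\}} .
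\]
\end{maintheorem}

\begin{maintheorem}\label{gap}
For any $C^1$ local diffeomorphism $f$ and any H\"older potential $\phi$, the following are equivalent:
\begin{enumerate}[label={\textup{(\alph*)}},itemsep=0pt]
\item $\LL_\phi$ has a spectral gap on $\Lambda^s$ for some admissible $s$;
\item there is exactly one folding equilibrium state, and it is mixing and expanding.
\end{enumerate}
If $f$ has dense pre-images, they are also equivalent to:
\begin{enumerate}[label={\textup{(\alph*)}},start=3]
\item every ergodic folding equilibrium state is expanding.
\end{enumerate}
When \textup{(a)} holds, the number
\[
s_*=\inf\Big\{\frac{Q(0)-F(\mu)-\int\phi\,d\mu}{|\chi(\mu)|}:\ \mu\text{ ergodic},\ \chi(\mu)<0\Big\}
\]
is positive, with $\inf\emptyset=\infty$, and an admissible $s$ gives a gap if and only if $s<s_*$.
\end{maintheorem}

The next result links this criterion with ordinary equilibrium states.

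\begin{maintheorem}\label{formalism}
Suppose that \textup{(a)} holds. There is a unique probability $\nu_{f,\phi}$ with $\LL_\phi^*\nu_{f,\phi}=\lambda_{f,\phi}\nu_{f,\phi}$. There is a H\"older function $h_{f,\phi}\geq0$ with $\LL_\phi h_{f,\phi}=\lambda_{f,\phi}h_{f,\phi}$ such that $\mu_{f,\phi}=h_{f,\phi}\nu_{f,\phi}$ is the folding equilibrium state. If pre-images are dense, then $h_{f,\phi}>0$.

Each of \textup{(H1)} and \textup{(H2)} implies \textup{(a)}. In both cases $P_f(\phi)=\log\lambda_{f,\phi}$ and $\mu_{f,\phi}$ is the unique equilibrium state. Conversely, if no ergodic measure has a negative exponent, then \textup{(a)} implies \textup{(H2)}.
\end{maintheorem}

These objects depend analytically on the potential and H\"older continuously on the map. For hyperbolic potentials, continuity of the equilibrium state was proved in \cite{AlRS}.

\begin{maintheorem}\label{analyticity}
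Suppose that $\LL_{f,\phi}$ has a spectral gap on $\Lambda^s$.
\begin{enumerate}[label={\textup{(\roman*)}},itemsep=0pt]
\item The gap persists for $\psi$ near $\phi$ in $\Lambda^s$, and $\lambda_{f,\psi}\in\mathbb R$, $h_{f,\psi}\in\Lambda^s$ and $\nu_{f,\psi},\mu_{f,\psi}\in(\Lambda^s)^*$ are analytic in $\psi$.
\item If $s\leq1$, the gap persists for $(g,\psi)$ near $(f,\phi)$ in $C^1\times\Lambda^s$, and there are $C,\beta>0$ such that
\[
|\lambda_{g,\psi}-\lambda_{f,\phi}|+\|h_{g,\psi}-h_{f,\phi}\|_0+\|\mu_{g,\psi}-\mu_{f,\phi}\|_{(\Lambda^s)^*}\leq C\eps^\beta,
\]
where $\eps=d_{C^0}(f,g)^s+\|\phi-\psi\|_0$.
\end{enumerate}
In particular, if $f$ has dense pre-images and $\alpha\in(0,1]$, then $P_f(\phi)$ and $\mu_{f,\phi}\in(\Lambda^\alpha)^*$ are analytic on the open set of all expanding potentials in $\Lambda^\alpha$.
\end{maintheorem}

Finally, a gap for all potentials does not force uniform expansion, contrary to the conjecture stated in the introduction of \cite{BC1}.

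\begin{maintheorem}\label{counter}
For each $m\geq2$ there is a real analytic, strongly topologically mixing local diffeomorphism of $\mathbb T^m$ which is not uniformly expanding, and for which $\LL_\phi$ has a spectral gap on $\Lambda^s$ for every $s>0$ and every potential $\phi\in\Lambda^s$.
\end{maintheorem}

\section{Preliminaries}\label{preliminaries}

We collect here the facts about pressure, entropy and operators on which the proofs rest.

\subsection{Pressure and Lyapunov exponents}
The chain rule gives $a_{n+l}\leq a_n+a_l\circ f^n$. Hence the limit in \eqref{chi} exists and
\[
\chi(\mu)=\sup_n\Big(-\frac1n\int a_n\,d\mu\Big).
\]
Thus $\chi$ is bounded, affine and lower semicontinuous. Cutting an orbit into blocks of length $N$ in the $N$ possible ways and averaging, we also get
\begin{equation}\label{blocks}
a_n\leq\tfrac1NS_na_N+C_N\qquad\text{for all }n\geq1 .
\end{equation}

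We refer to \cite[Section 11]{Pe} for the pressure $P_f(\phi,Z)$ relative to an invariant Borel set $Z$. By \cite[Theorem A2.1]{Pe},
\begin{equation}\label{pesin}
h_\mu(f)+\int\phi\,d\mu\leq P_f(\phi,Z)\quad\text{if $\mu$ is ergodic and }\mu(Z)=1 .
\end{equation}

\begin{Lema}\label{hypexp}
Every $\sigma$-hyperbolic potential is expanding.
\end{Lema}

\begin{proof}
If $\mu$ is ergodic and $\chi(\mu)\leq0$, then $\int a_1\,d\mu\geq0$. By Birkhoff's theorem $\mu(\Sigma_\sigma)=0$. Apply \eqref{pesin} to $Z=M\setminus\Sigma_\sigma$.
\end{proof}

The following elementary observation will be used twice.

\begin{Lema}\label{drop}
Let $\Psi,G:\PP\to\mathbb R$ be bounded and upper semicontinuous. If $G<0$ at every maximum point of $\Psi$, then $\max(\Psi+tG)<\max\Psi$ for all small $t>0$.
\end{Lema}

\begin{proof}
On the compact set $\{G\geq0\}$ we have $\Psi\leq\max\Psi-c$ for some $c>0$. If $t\sup|G|<c$, then $\Psi+tG<\max\Psi$ at every point of $\PP$, and the supremum of $\Psi+tG$ is attained.
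\end{proof}

\subsection{Folding entropy}
The results of this subsection are essentially known; see \cite{Ru,Liu,WZ}. We include proofs in the $C^1$ setting.

For $\mu\in\PP$ let $\tilde\mu=\int\sum_{f(y)=x}\delta_y\,d\mu(x)$. Invariance gives $\mu\leq\tilde\mu$, and $p_\mu$ is a version of $d\mu/d\tilde\mu$. Iterating \eqref{pmu}, we see that the conditional measures of $\mu$ on the fibers of $f^n$ have weights $p_{\mu,n}=\prod_{j<n}p_\mu\circ f^j$. Note that
\begin{equation}\label{nF}
-\int\log p_{\mu,n}\,d\mu=nF(\mu).
\end{equation}
Recall also that, for a probability vector $(p_i)$ and real numbers $t_i$,
\begin{equation}\label{gibbs}
\sum_ip_i(t_i-\log p_i)\leq\log\sum_ie^{t_i},
\end{equation}
with equality when $p_i$ is proportional to $e^{t_i}$.

\begin{Lema}\label{dual}
For every $\mu\in\PP$,
\[
F(\mu)=\inf\Big\{-\int g\,d\mu:\ g\text{ continuous},\ \LL_g1=1\Big\}.
\]
The function $F$ is upper semicontinuous and affine.
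\end{Lema}

\begin{proof}
If $\LL_g1=1$, then \eqref{pmu} and \eqref{gibbs} give $F(\mu)+\int g\,d\mu\leq0$.

Conversely, for a bounded Borel function $g$ put $\bar g=g-\log(\LL_g1)\circ f$, so that $\LL_{\bar g}1=1$. For $g=\log(p_\mu+\eps)$ we have
\[
-\int\bar g\,d\mu\leq F(\mu)+\log(1+D\eps).
\]
Choose uniformly bounded continuous $g_j$ converging to $g$ $\tilde\mu$-almost everywhere. Then $\int\bar g_j\,d\mu\to\int\bar g\,d\mu$. This proves the formula, and semicontinuity follows from it.

If $\mu=t\mu_1+(1-t)\mu_2$ with $0<t<1$ and $\mu_i\in\PP$, the densities $d\mu_i/d\mu$ are $f$-invariant. Hence $p_\mu$ satisfies \eqref{pmu} for $\mu_i$ as well. So $F(\mu_i)=-\int\log p_\mu\,d\mu_i$, and $F$ is affine.
\end{proof}

The functional in \eqref{Q} is therefore affine and upper semicontinuous. Its maximum points form a nonempty compact face of $\PP$, whose extreme points are ergodic.

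\begin{Lema}\label{Fh}
We have $F(\mu)\leq h_\mu(f)$ for all $\mu\in\PP$. Equality holds if $\mu$ is ergodic and $\chi(\mu)\geq0$.
\end{Lema}

\begin{proof}
Let $\mathcal B$ be the Borel $\sigma$-algebra. Fix $n$, and take a finite partition $\zeta$ so fine that
\begin{equation}\label{zeta}
d(y,y')\leq2e^{a_n(y)}d(f^ny,f^ny')\quad\text{for $y,y'$ in the same atom.}
\end{equation}
It separates the points of each fiber of $f^n$, so $H_\mu(\zeta|f^{-n}\mathcal B)=nF(\mu)$ by \eqref{nF}. For $n=1$ this gives
\[
F(\mu)\leq H_\mu\Big(\zeta\,\Big|\bigvee_{j\geq1}f^{-j}\zeta\Big)\leq h_\mu(f).
\]

For the other inequality, use a maximal $\eps$-separated set to build a partition $\xi_\eps$ each of whose atoms contains a ball of radius $\eps/2$ and lies in a ball of radius $\eps$. Then
\[
h_\mu(f^n,\xi_\eps)\leq H_\mu(\xi_\eps|f^{-n}\xi_\eps)\leq H_\mu(\zeta|f^{-n}\xi_\eps)+H_\mu(\xi_\eps|\zeta\vee f^{-n}\xi_\eps).
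\]
As $\eps\to0$ we have $H_\mu(\xi|\xi_\eps)\to0$ for every finite partition $\xi$. So the left side tends to $nh_\mu(f)$, and the first term on the right tends to $H_\mu(\zeta|f^{-n}\mathcal B)$.

By \eqref{zeta}, the atom of $\zeta\vee f^{-n}\xi_\eps$ containing $y$ lies within distance $4\eps e^{a_n(y)}$ of $y$. Comparing volumes, it meets at most $C(1+e^{a_n(y)})^m$ atoms of $\xi_\eps$, where $C$ depends only on $M$. Hence
\[
nh_\mu(f)\leq nF(\mu)+\log C+m\int\log(1+e^{a_n})\,d\mu .
\]
If $\mu$ is ergodic with $\chi(\mu)\geq0$, then by Kingman's theorem $a_n/n$ converges boundedly almost everywhere to $-\chi(\mu)\leq0$. The last integral is then $o(n)$.
\end{proof}

\subsection{H\"older spaces and spectral theory}
Fix $\delta_0>0$ smaller than the injectivity radius. Let $s>0$ and $k=\lceil s\rceil-1$. For $u\in\Lambda^s$, let $T_xu$ be the Taylor polynomial of degree $k$ of $u\circ\exp_x$ at $0$, and let $R_xu=u\circ\exp_x-T_xu$. We work with the norm
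\[
\|u\|_s=\|u\|_{C^k}+|u|_s,\qquad |u|_s=\sup_{x\in M}\ \sup_{0<|v|\leq\delta_0}\frac{|R_xu(v)|}{|v|^s}.
\]
For $s\leq1$, $|u|_s$ is just a local H\"older constant. In general the norm is equivalent to the usual one. One inequality is Taylor's formula. For the other, work in a chart: the Taylor polynomials at two points at distance $t$ differ by $O(\|u\|_st^s)$ on a ball of radius $t$, so their coefficients of degree $k$ differ by $O(\|u\|_st^{s-k})$. Multiplication is continuous on $\Lambda^s$, and the inclusion $\Lambda^s\subset C^k$ is compact.

We use the following classical facts about a bounded operator $L$ on a Banach space $X$.
\begin{enumerate}[label={\textup{(S\arabic*)}},itemsep=2pt]
\item (Nussbaum \cite{Nu}.) We have $r_\ess(L)=\lim\|L^n\|_e^{1/n}$, where $\|\cdot\|_e$ is the distance to the compact operators. For $t>r_\ess(L)$, the spectrum in $\{|z|\geq t\}$ consists of finitely many eigenvalues of finite algebraic multiplicity.
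\item (Hennion \cite{He}.) If $X$ embeds compactly in $X'$ and $\|L^nu\|_X\leq r_n\|u\|_X+C_n\|u\|_{X'}$ for all $n$ and $u$, then $r_\ess(L)\leq\liminf r_n^{1/n}$.
\item (Kato \cite{Ka}.) The property of having an algebraically simple eigenvalue, with the rest of the spectrum in a smaller disc, is open in the operator norm. The eigenvalue and its spectral projection depend analytically on the operator.
\end{enumerate}

Finally, the spectral radius of a positive operator on $C^0(M)$ is an eigenvalue of its dual, with a positive eigenvector (Krein--Rutman; see \cite[Section 2.3]{VO}). So there is a probability $\nu$ with $\LL_\phi^*\nu=\lambda_{f,\phi}\nu$. It satisfies
\begin{equation}\label{support}
f^{-1}(\supp\nu)\subset\supp\nu .
\end{equation}
Indeed, suppose $f(y)\in\supp\nu$ and let $u\geq0$ be continuous with $u(y)>0$. Then $\LL_\phi u(f(y))>0$, and so $\lambda_{f,\phi}\int u\,d\nu=\int\LL_\phi u\,d\nu>0$.

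\section{Essential spectrum and spectral gap}\label{spectral}

In this section we prove Theorems~\ref{radius} and~\ref{gap}. We write $\LL=\LL_{f,\phi}$ and $\lambda=\lambda_{f,\phi}$. For $s\geq0$ put
\[
Z_n(s,x)=\sum_{f^n(y)=x}e^{S_n\phi(y)+sa_n(y)},\qquad Z_n(s)=\max_{x\in M}Z_n(s,x).
\]
The sequence $Z_n(s)$ is submultiplicative, and $Z_n(0)=\|\LL^n1\|_0$.

\subsection{A variational principle}
For $s=0$, versions of the next result appear in \cite{ABL,LWZ}. The proof adapts Misiurewicz's proof of the classical variational principle.

\begin{Prop}\label{VP}
For every continuous $\phi$ and every $s\geq0$,
\[
\lim_{n\to\infty}\frac1n\log Z_n(s)=\inf_n\frac1n\log Z_n(s)=Q(s).
\]
In particular $\lambda=e^{Q(0)}$. Moreover, if $\nu$ is a probability with $\LL^*\nu=\lambda\nu$, then some folding equilibrium state is carried by $\supp\nu$.
\end{Prop}

\begin{proof}
Let $\mu\in\PP$. Apply \eqref{gibbs} on the fiber $f^{-n}(x)$ with the weights $p_{\mu,n}$, and integrate in $x$. By \eqref{nF},
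\[
nF(\mu)+n\int\phi\,d\mu+s\int a_n\,d\mu\leq\log Z_n(s).
\]
So the limit is at least $Q(s)$.

Now let $x_n$ be any sequence of points. Let $\eta_n$ be the probability on $f^{-n}(x_n)$ with weights proportional to $e^{S_n\phi+sa_n}$, let $H(\eta_n)$ be its Shannon entropy, and put $\mu_n=\frac1n\sum_{j<n}f^j_*\eta_n$. The case of equality in \eqref{gibbs} reads
\[
\log Z_n(s,x_n)=H(\eta_n)+\int(S_n\phi+sa_n)\,d\eta_n .
\]
If $g$ is continuous and $\LL_g1=1$, the numbers $e^{S_ng(y)}$ sum to one over the fiber. So \eqref{gibbs} gives $H(\eta_n)\leq-\int S_ng\,d\eta_n$. Together with \eqref{blocks}, this yields
\[
\frac1n\log Z_n(s,x_n)\leq\int\Big(-g+\phi+\frac sNa_N\Big)d\mu_n+\frac{sC_N}n .
\]
Take a subsequence $\mu_{n_i}\to\mu$. The measure $\mu$ is invariant. Pass to the limit and then take the infimum over $g$ and $N$. By Lemma~\ref{dual},
\begin{equation}\label{limit}
\limsup_{i\to\infty}\frac1{n_i}\log Z_{n_i}(s,x_{n_i})\leq F(\mu)+\int\phi\,d\mu-s\chi(\mu).
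\end{equation}
Choosing $x_n$ to maximize $Z_n(s,\cdot)$ proves the formula.

For the last claim, $\int\LL^n1\,d\nu=\lambda^n$ allows us to choose $x_n\in\supp\nu$ with $Z_n(0,x_n)\geq\lambda^n$. By \eqref{support} every $\mu_n$, and hence $\mu$, is carried by $\supp\nu$. By \eqref{limit} with $s=0$, $\mu$ is a folding equilibrium state.
\end{proof}

\subsection{The essential spectral radius}
Let $s$ be admissible and $k=\lceil s\rceil-1$. Given $n$ and $y\in f^{-n}(x)$, let $G_y$ be the inverse branch of $f^n$ in exponential charts:
\[
f^n(\exp_yG_y(v))=\exp_xv,\qquad G_y(0)=0 .
\]
Its derivative at $0$ is $A_y=Df^n(y)^{-1}$. Put $w_y(v)=e^{S_n\phi(\exp_yG_y(v))}$.

\begin{Prop}\label{LY}
For each $n$ there is $C_n$ such that, for all $u\in\Lambda^s$,
\[
\|\LL^nu\|_s\leq2^{1+s}Z_n(s)\|u\|_s+C_n\|u\|_{C^k}.
\]
\end{Prop}

\begin{proof}
By compactness there is $\delta_n\in(0,\delta_0)$ such that, for all $y$ and all $|v|\leq\delta_n$,
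\[
|G_y(v)|\leq2\|A_y\||v|\leq\delta_0,\qquad w_y(v)\leq2w_y(0).
\]
For such $v$ write
\[
\LL^nu(\exp_xv)=\sum_yw_y(v)\,T_yu(G_y(v))+\sum_yw_y(v)\,R_yu(G_y(v)).
\]
The second sum has modulus at most $2^{1+s}Z_n(s)|u|_s|v|^s$. In particular it is $o(|v|^k)$, so $T_x(\LL^nu)$ is the Taylor polynomial of the first sum. The first sum involves $u$ only through the coefficients of the polynomials $T_yu$. It is therefore a $\Lambda^s$ function of $v$ of norm at most $C_n\|u\|_{C^k}$. Increasing $C_n$, we get
\[
|R_x(\LL^nu)(v)|\leq\big(2^{1+s}Z_n(s)|u|_s+C_n\|u\|_{C^k}\big)|v|^s .
\]
Since $\LL$ is bounded on $C^k$, both the range $\delta_n\leq|v|\leq\delta_0$ and the term $\|\LL^nu\|_{C^k}$ are absorbed in $C_n\|u\|_{C^k}$.
\end{proof}

The coefficient $Z_n(s)$ is optimal up to a constant. To see this we place one small bump near each pre-image of a point, at a scale adapted to the corresponding branch. No expansion is needed, because $n$ stays fixed while the scale goes to zero.

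\begin{Prop}\label{lower}
There is $c>0$ such that $\|\LL^n\|_e\geq cZ_n(s)$ on $\Lambda^s$ for every $n$.
\end{Prop}

\begin{proof}
Fix $n$ and a point $x$ with $Z_n(s,x)=Z_n(s)$. For an orthonormal basis $(e_i)$ of $T_xM$ we have $\|A_y\|^s\leq m^{s/2}\sum_i|A_ye_i|^s$. So one of the basis vectors, say $e_1$, satisfies
\begin{equation}\label{direction}
\sum_{f^n(y)=x}w_y(0)|A_ye_1|^s\geq2c_1Z_n(s),\qquad c_1=\tfrac12m^{-1-s/2}.
\end{equation}
For small $t>0$ put
\[
x_t=\exp_x(te_1),\qquad y_t=\exp_yG_y(te_1),\qquad r_y=d(y,y_t).
\]
Then $r_y/t\to|A_ye_1|>0$ as $t\to0$. Fix a smooth function $b:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. Define
\[
u_t=\sum_{f^n(y)=x}r_y^s\,b\big(d(\cdot,y_t)/r_y\big).
\]

The derivatives of order $j\leq k+1$ of the summand at $y$ are $O(r_y^{s-j})$. So each summand has $\Lambda^s$ norm bounded by a constant depending only on $M$, $s$ and $b$. As $t\to0$ the supports shrink to distinct points and the $C^k$ norms tend to zero. Hence $\|u_t\|_s\leq C_1$ for all small $t$, with $C_1$ independent of $n$.

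For small $t$, the function $u_t$ vanishes near every point of $f^{-n}(x)$. So $\LL^nu_t$ vanishes near $x$. On the other hand, by \eqref{direction},
\[
\LL^nu_t(x_t)=\sum_yw_y(te_1)\,r_y^s\geq c_1Z_n(s)\,t^s .
\]
Choose small $t_1>t_2>\cdots$ such that $\LL^nu_{t_i}(x_{t_j})=0$ whenever $i<j$. Evaluating the Taylor remainder at $x$ on the vector $t_je_1$ gives
\[
\|\LL^n(u_{t_j}-u_{t_i})\|_s\geq c_1Z_n(s)\qquad\text{for }i<j .
\]
If $\mathcal K$ is compact, then $\inf_{i<j}\|\mathcal K(u_{t_j}-u_{t_i})\|_s=0$. Therefore $\|\LL^n-\mathcal K\|\geq c_1Z_n(s)/(2C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{radius}]
Propositions~\ref{VP}, \ref{LY} and~\ref{lower}, with (S1) and (S2), give $\lambda=e^{Q(0)}$ and $r_\ess=e^{Q(s)}$. Since $\|\LL^n1\|_s\geq\|\LL^n1\|_0$, we have $r\geq\max\{\lambda,r_\ess\}$. A spectral value of modulus greater than $r_\ess$ has a continuous eigenfunction, so its modulus is at most $\lambda$.
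\end{proof}

\subsection{The peripheral spectrum}
Adding a constant to $\phi$, we assume until the end of the proof of Theorem~\ref{gap} that $\lambda=1$, that is, $Q(0)=0$. We fix a probability $\nu$ with $\LL^*\nu=\nu$.

\begin{Lema}\label{wnu}
If $w\geq0$ is continuous, $\int w\,d\nu=1$ and $\LL w=w$ holds $\nu$-almost everywhere, then $\eta=w\nu$ is a folding equilibrium state.
\end{Lema}

\begin{proof}
For bounded Borel $u$ we have $\int u\,d\eta=\int\LL(uw)\,d\nu$. This shows that $\eta$ is invariant and that, $\eta$-almost everywhere,
\[
\log p_\eta=\phi+\log w-\log w\circ f .
\]
In particular $\log w-\log w\circ f$ is $\eta$-integrable. Its integral is zero, as one sees by replacing $\log w$ with $\max\{\log w,-j\}$ and using dominated convergence. So $F(\eta)+\int\phi\,d\eta=0$.
\end{proof}

Suppose that $s$ is admissible and $Q(s)<0$. Let $E\subset\Lambda^s$ be the sum of the generalized eigenspaces of the eigenvalues of modulus one. By Theorem~\ref{radius}, $E$ is nonzero and finite dimensional, and the rest of the spectrum lies in a smaller disc. A gap means that $\dim E=1$ and that the eigenvalue is $1$.

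The inequality $|\LL u|\leq\LL|u|$ has two consequences.
\begin{enumerate}[label={\textup{(P\arabic*)}},itemsep=2pt]
\item The operator $\LL$ does not increase the $L^1(\nu)$ seminorm. If this seminorm is a norm on $E$, then $\LL|_E$ has bounded powers and is therefore diagonalizable.
\item If $\LL u=\omega u$ with $|\omega|=1$, then $\LL|u|=|u|$ on $\supp\nu$. Indeed $\LL|u|-|u|$ is continuous, nonnegative and of zero integral.
\end{enumerate}

The first case is a Perron--Frobenius argument; compare \cite{BC1,BC2}.

\begin{Prop}\label{dense}
If $f$ has dense pre-images, $s$ is admissible and $Q(s)<Q(0)$, then $\LL$ has a spectral gap on $\Lambda^s$, with a strictly positive leading eigenfunction.
\end{Prop}

\begin{proof}
By \eqref{support}, $\supp\nu=M$. So $\LL|_E$ is diagonalizable by (P1). Let $\LL u=\omega u$ with $|\omega|=1$ and $u\neq0$. By (P2), $\LL|u|=|u|$. The zero set of $u$ thus contains the pre-images of its points, and so it is empty. It follows that each eigenspace in $E$ is a line, since otherwise some nonzero eigenfunction would vanish at a given point.

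The functions $|u|$ and $v=u/|u|$ belong to $\Lambda^s$. Equality in the triangle inequality $|\LL u|\leq\LL|u|$ gives $v=\omega\,v\circ f$. Hence $\LL(v^j|u|)=\omega^jv^j|u|$ for all $j\geq1$. There are finitely many eigenvalues of modulus one, so $\omega^q=1$ for some $q\geq1$. Then $v^q|u|$ is a multiple of $|u|$, so $v$ takes finitely many values. As $M$ is connected, $v$ is constant and $\omega=1$.
\end{proof}

Without dense pre-images, $\nu$ may have small support and eigenfunctions may vanish. In the next proof the expansion of the maximizing measure is used a second time, to show that $E$ is determined by what happens on $\supp\nu$.

\begin{Prop}\label{general}
If condition \textup{(b)} holds, $s$ is admissible and $Q(s)<Q(0)$, then $\LL$ has a spectral gap on $\Lambda^s$.
\end{Prop}

\begin{proof}
Let $\mu$ be the folding equilibrium state, $K=\supp\nu$ and $\rho=d(\cdot,K)$. By Proposition~\ref{VP}, $\mu(K)=1$.

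\emph{Step 1. There are $C>0$ and a continuous function $b$ such that}
\begin{equation}\label{distance}
\int b\,d\mu<0\qquad\text{and}\qquad\rho\leq Ce^{S_nb}\quad\text{for all }n\geq1 .
\end{equation}
Since $\chi(\mu)>0$, we can choose $N$ with $\int a_N\,d\mu<-1$. Given $y$ and $i\geq1$, lift a shortest geodesic from $f^i(y)$ to $K$ through $f^i$, starting at $y$. By \eqref{support} the lift ends in $K$. Hence
\[
\rho(y)\leq e^{\max a_i}\rho(f^iy).
\]
By uniform continuity of $a_N$, the same argument gives $\delta>0$ such that
\[
\rho(y)\leq e^{a_N(y)+1}\rho(f^Ny)\quad\text{whenever }\rho(f^Ny)<\delta .
\]
Therefore $\rho\leq e^{B}\,\rho\circ f^N$ everywhere, where
\[
B=a_N+1+\delta^{-1}(\max a_N-\min a_N)\,\rho\circ f^N .
\]
Since $\mu(K)=1$, we have $\int B\,d\mu<0$. For each $0\leq i<N$, iteration gives
\[
\rho(y)\leq C\exp\Big(\sum_{0\leq j<n,\ j\equiv i\ (\mathrm{mod}\ N)}B(f^jy)\Big),
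\]
with $C$ independent of $n$ and $y$. The geometric mean of these $N$ bounds is \eqref{distance} with $b=B/N$.

\emph{Step 2. No nonzero element of $E$ vanishes on $K$.}
By Proposition~\ref{VP} and Lemma~\ref{drop}, there is $0<t\leq\min\{s,1\}$ with $\lambda_{f,\phi+tb}<1$. If $u\in\Lambda^s$ vanishes on $K$, then $|u|\leq C'\rho^t$. By \eqref{distance},
\[
\|\LL^nu\|_0\leq C''\|\LL_{\phi+tb}^n1\|_0\longrightarrow0 .
\]
This is impossible for a nonzero $u\in E$, because $E$ is finite dimensional and all eigenvalues of $\LL|_E$ have modulus one. By (P1), $\LL|_E$ is diagonalizable.

\emph{Step 3. Conclusion.}
Let $\LL u=\omega u$ with $|\omega|=1$ and $u\neq0$. By Step 2 we may assume $\int|u|\,d\nu=1$. By (P2), Lemma~\ref{wnu} and uniqueness, $|u|\nu=\mu$. Write $u=v|u|$ with $v$ Borel and $|v|=1$. Then
\[
\omega^n=\int\bar v\,\LL^nu\,d\nu=\int(\bar v\circ f^n)\,v\,d\mu\longrightarrow\Big|\int v\,d\mu\Big|^2,
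\]
since $\mu$ is mixing. Hence $\omega=1$ and $\int u\,d\nu=\int v\,d\mu\neq0$. So $E$ is the eigenspace of $1$, and the linear functional $\nu$ is injective on $E$. Thus $\dim E=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
We first show, for any $f$, that condition (c) implies
\begin{equation}\label{range}
s_*>0\qquad\text{and}\qquad\{s>0:Q(s)<0\}=(0,s_*).
\end{equation}
The affine lower semicontinuous function $\chi$ attains its minimum over the folding equilibrium states at an extreme point, which is ergodic. By (c) this minimum is positive. Lemma~\ref{drop} with $G=-\chi$ then gives $Q(s)<0$ for small $s>0$.

The maximum in \eqref{Q} is attained at an ergodic measure. So $Q(s)<0$ if and only if $F(\mu)+\int\phi\,d\mu<s\chi(\mu)$ for every ergodic $\mu$. By (c), this inequality holds for all $s>0$ when $\chi(\mu)\geq0$. The remaining measures show that $Q(s)<0$ for $0<s<s_*$ and $Q(s)>0$ for $s>s_*$. Since $Q$ is continuous, \eqref{range} follows.

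Clearly (b) implies (c). So (b) implies a gap for every admissible $s<s_*$, by \eqref{range} and Proposition~\ref{general}. If pre-images are dense, (c) implies the same by Proposition~\ref{dense}.

Conversely, assume a gap on $\Lambda^s$. Then $r_\ess<r$, so Theorem~\ref{radius} shows that $Q(s)<0$ and that the leading eigenvalue is $1$. Every folding equilibrium state $\eta$ satisfies $-s\chi(\eta)\leq Q(s)<0$. Hence (c) holds, and $s<s_*$ by \eqref{range}.

It remains to prove uniqueness and mixing. Let $\Pi$ be the spectral projection of the eigenvalue $1$ and let $h=\Pi1=\lim\LL^n1\geq0$. As $\Pi$ has rank one and preserves $\nu$-integrals, there are $C>0$ and $\tau<1$ with
\begin{equation}\label{convergence}
\Pi u=h\int u\,d\nu,\qquad\|\LL^nu-\Pi u\|_s\leq C\tau^n\|u\|_s .
\end{equation}
By Lemma~\ref{wnu}, $\mu=h\nu$ is a folding equilibrium state. For $\varphi\in L^1(\nu)$ and $\psi\in\Lambda^s$,
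\begin{equation}\label{correlation}
\begin{split}
\Big|\int(\varphi\circ f^n)\psi\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|
&=\Big|\int\varphi\,(\LL^n-\Pi)(\psi h)\,d\nu\Big|\\
&\leq C\tau^n\|\varphi\|_{L^1(\nu)}\|\psi h\|_s .
\end{split}
\end{equation}
So $\mu$ is mixing.

Finally, let $\psi$ be smooth and real. By (S3), for small $t$ the operator $\LL_{\phi+t\psi}$ has a simple dominant eigenvalue, analytic in $t$. By Theorem~\ref{radius} its modulus is $\lambda_{f,\phi+t\psi}$. So $t\mapsto\log\lambda_{f,\phi+t\psi}$ is differentiable at $0$, where it vanishes. For every folding equilibrium state $\eta$ of $\phi$, Proposition~\ref{VP} gives
\[
\log\lambda_{f,\phi+t\psi}\geq t\int\psi\,d\eta\qquad\text{for all }t\in\mathbb R .
\]
Thus $\int\psi\,d\eta$ equals the derivative at $0$ and does not depend on $\eta$. This proves (b).
\end{proof}

\begin{remark}
Theorem~\ref{gap} contains the spectral gap theorem of \cite{AfRS}, with the same H\"older exponent $\alpha$. Put $\vartheta=\max\|Df^{-1}\|$. In that paper, $N$ and $\gamma$ are such that at every point some inverse branch of $f^N$ contracts by the factor $\gamma$. Its condition $(\ast\ast)$, even in the relaxed form given there, implies
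\[
e^{N(\sup\phi-\inf\phi)}\big((D^N-1)\vartheta^{N\alpha}+\gamma^\alpha\big)<D^N .
\]
Hence $Z_N(\alpha)<D^Ne^{N\inf\phi}\leq\lambda_{f,\phi}^N$. So $Q(\alpha)<Q(0)$, that is, $\alpha<s_*$.
\end{remark}

\section{Statistical properties of the equilibrium state}\label{statistical}

We now identify the measure built above with the equilibrium state, and then read off its statistical behavior.

\begin{proof}[Proof of Theorem~\ref{formalism}]
The first paragraph of the statement follows from the proof of Theorem~\ref{gap} and from Proposition~\ref{dense}. The eigenmeasure is unique because \eqref{convergence} holds for any choice of $\nu$, while $\Pi$ and $h$ do not depend on that choice.

Under (H1) or (H2), $P_f(\phi)$ is the supremum of $h_\mu(f)+\int\phi\,d\mu$ over ergodic expanding measures. For these $h_\mu(f)=F(\mu)$ by Lemma~\ref{Fh}, so $P_f(\phi)\leq Q(0)$. The same lemma gives $F(\mu)\leq h_\mu(f)$ for all $\mu$. Therefore $P_f(\phi)=Q(0)$, and every folding equilibrium state is an equilibrium state. It follows that (H1) implies (c) and that (H2) implies (b). In both cases (a) holds.

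In both cases, too, every ergodic equilibrium state is expanding. By Lemma~\ref{Fh} it is a folding equilibrium state, so it equals $\mu_{f,\phi}$. Uniqueness follows by ergodic decomposition.

If no ergodic measure has a negative exponent, then $h_\mu(f)=F(\mu)$ for all ergodic $\mu$. The two variational problems then have the same ergodic solutions, and (b) gives (H2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
By Theorems~\ref{gap} and~\ref{formalism}, the equilibrium state is $\mu=h\nu$, and \eqref{correlation} holds for some $s\leq\alpha$. We may take $\varphi=0$ on the $\mu$-null set $\{h=0\}$, and then $\|\varphi\|_{L^1(\nu)}\leq\|\varphi\|_{L^\infty(\mu)}$. Under (H1) we have $\min h>0$ and $\|\varphi\|_{L^1(\nu)}\leq\|\varphi\|_{L^1(\mu)}/\min h$. This proves (i).

For (ii) we use Gordin's method \cite{Go}. Let $\mathcal P$ be the adjoint of $u\mapsto u\circ f$ in $L^2(\mu)$. By (i), $\|\mathcal P^n\psi\|_{L^1}=O(\tau^n)$. Also $\|\mathcal P^n\psi\|_{L^\infty}\leq\|\psi\|_0$. Hence $w=\sum_{n\geq1}\mathcal P^n\psi$ converges in $L^2(\mu)$, and $\psi'=\psi+w-w\circ f$ satisfies $\mathcal P\psi'=0$.

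So $(\psi'\circ f^j)$ is a stationary ergodic sequence of reverse martingale differences. It obeys the central limit theorem with variance $\|\psi'\|_{L^2}^2$. Since $S_n\psi-S_n\psi'$ is bounded in $L^2(\mu)$, the same holds for $\psi$, and
\[
\|\psi'\|_{L^2}^2=\lim_{n\to\infty}\frac1n\|S_n\psi\|_{L^2}^2=\tilde\sigma^2 .
\]
If $\tilde\sigma=0$, then $\psi=w\circ f-w$. Conversely, the Birkhoff sums of an $L^2$ coboundary are bounded in $L^2$, which gives $\tilde\sigma=0$.
\end{proof}

\section{Dependence on the potential and on the map}\label{analytic}

In this section we prove Theorem~\ref{analyticity}. Note first that if a transfer operator has a simple eigenvalue on $\Lambda^s$, with the rest of the spectrum in a smaller disc, then it has a gap. Indeed, by Theorem~\ref{radius} that eigenvalue has modulus $\lambda_{f,\phi}$. Since $\lambda_{f,\phi}$ is an eigenvalue of the dual, it lies in the spectrum, and so the two coincide.

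\begin{proof}[Proof of Theorem~\ref{analyticity}]
(i) The expansion
\[
\LL_{\psi}u=\sum_{j\geq0}\frac1{j!}\LL_\phi\big((\psi-\phi)^ju\big)
\]
shows that $\psi\mapsto\LL_\psi$ is analytic from $\Lambda^s$ to the bounded operators on $\Lambda^s$. By (S3) the gap persists, and $\lambda_{f,\psi}$ and its projection $\Pi_\psi$ are analytic. By \eqref{convergence},
\[
h_{f,\psi}=\Pi_\psi1,\qquad
\nu_{f,\psi}(u)=\frac{\nu_{f,\phi}(\Pi_\psi u)}{\nu_{f,\phi}(\Pi_\psi1)},\qquad
\mu_{f,\psi}(u)=\nu_{f,\psi}(uh_{f,\psi}),
\]
and the denominator is close to $1$. This proves (i).

For the last assertion of the theorem, note that both sides of the inequality defining expanding potentials are $1$-Lipschitz in the sup norm. So these potentials form an open set. Near each of them apply Theorem~\ref{formalism} and (i) with a small $s\leq\alpha$, and use the bounded inclusion $\Lambda^\alpha\subset\Lambda^s$.

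(ii) Mark with a tilde the objects attached to $(g,\psi)$. Choose $\theta\in(e^{Q(s)},\lambda)$ and $N$ with $2^{1+s}Z_N(s)<\theta^N$. This inequality persists near $(f,\phi)$. Here $k=0$, and the constants $\delta_N,C_N$ of Proposition~\ref{LY} can be chosen uniformly near $(f,\phi)$. This is because $\tilde a_N$ is uniformly close to $a_N$, while $\|Dg\|$, $\|Dg^{-1}\|$ and $\|\psi\|_s$ stay bounded. By iteration there are uniform constants $C$ and $A>\lambda$ with
\[
\|\tilde\LL^nu\|_0\leq CA^n\|u\|_0,\qquad\|\tilde\LL^nu\|_s\leq C\theta^n\|u\|_s+CA^n\|u\|_0 .
\]
The pre-images of a point under $f$ and under $g$ can be paired at distance $O(d_{C^0}(f,g))$. Hence
\[
\|(\tilde\LL-\LL)u\|_0\leq C\eps\|u\|_s .
\]

These three bounds and the compactness of $\Lambda^s\subset C^0$ are the hypotheses of the theorem of Keller and Liverani \cite[Theorem 1 and Corollary 1]{KL}. Since $\lambda>\theta$, it gives the following for small $\eps$. The operator $\tilde\LL$ has a simple eigenvalue near $\lambda$, with the rest of its spectrum in a smaller disc. Its projection satisfies, for some $\beta\in(0,1)$,
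\[
\|\tilde\Pi u\|_s\leq C\|u\|_s,\qquad\|(\tilde\Pi-\Pi)u\|_0\leq C\eps^\beta\|u\|_s .
\]
Taking $u=1$ gives $\|\tilde h\|_s\leq C$ and $\|\tilde h-h\|_0\leq C\eps^\beta$, so that $\nu(\tilde h)=1+O(\eps^\beta)$. The remaining estimates follow from
\begin{align*}
(\tilde\lambda-\lambda)\,\nu(\tilde h)&=\nu\big((\tilde\LL-\LL)\tilde h\big)=O(\eps),\\
\tilde\mu(u)\,\nu(\tilde h)&=\nu\big(\tilde\Pi(u\tilde h)\big)=\nu(u\tilde h)+O(\eps^\beta\|u\|_s)=\mu(u)+O(\eps^\beta\|u\|_s).\qedhere
\end{align*}
\end{proof}

\section{Applications: skew products with contracting fibers}\label{skew}

Let $Y$ be a compact metric space and let $T(x,y)=(f(x),g(x,y))$ be a Lipschitz map of $M\times Y$. Assume that, for some $\kappa<1$,
\[
d(g(x,y),g(x,y'))\leq\kappa\,d(y,y').
\]
Unlike \cite{AfRS}, we do not ask the fiber maps to have a common fixed point. Let $\pi$ be the projection to $M$. We call a potential $\Phi$ on $M\times Y$ \emph{expanding} if
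\[
\sup\Big\{h_\eta(T)+\int\Phi\,d\eta:\ \eta\text{ ergodic},\ \chi(\pi_*\eta)\leq0\Big\}<P_T(\Phi).
\]
By \eqref{pesin}, this holds if the pressure relative to $(M\setminus\Sigma_\sigma)\times Y$ is less than $P_T(\Phi)$.

\begin{Cor}
Suppose that $f$ has dense pre-images and that $\Phi$ is $\alpha$-H\"older and expanding. Then $(T,\Phi)$ has a unique equilibrium state. It has exponential decay of correlations for pairs of $\alpha$-H\"older observables and satisfies the central limit theorem for them. As a functional on $\alpha$-H\"older functions it depends analytically on $\Phi$, and so does the pressure.
\end{Cor}

\begin{proof}
We use the reduction of Sinai and Bowen; see \cite{Kl} for a general treatment. Fix $y_0\in Y$ and let $\iota(x,y)=(x,y_0)$. Let $A\geq1$ be a Lipschitz constant for $T$. If $\Psi$ is $\alpha$-H\"older, then
\[
\Delta_n=\Psi\circ T^n-\Psi\circ T^n\circ\iota
\]
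has sup norm $O(\kappa^{n\alpha}\|\Psi\|_\alpha)$ and $\alpha$-H\"older constant $O(A^{n\alpha}\|\Psi\|_\alpha)$. By interpolation, $U=\sum_{n\geq0}\Delta_n$ converges in the $\beta$-H\"older norm for some $\beta>0$ independent of $\Psi$. Telescoping gives
\[
\Psi-U+U\circ T=\hat\Psi\circ\pi,\qquad\hat\Psi(x)=\Psi(x,y_0)+U(T(x,y_0)).
\]
The map $\Psi\mapsto\hat\Psi\in\Lambda^\beta$ is linear and bounded.

For $T$-invariant $\eta$ we get $\int\Psi\,d\eta=\int\hat\Psi\,d\pi_*\eta$. So the affine surjection $\pi_*$ between the spaces of invariant measures is a bijection, and it preserves ergodicity. It also preserves entropy, by the Ledrappier--Walters formula \cite{LW}, because the fibers have zero topological entropy. Thus $P_T(\Phi)=P_f(\hat\Phi)$, the equilibrium states correspond, and $(f,\hat\Phi)$ satisfies (H1). Uniqueness, the central limit theorem and analyticity now follow from Theorems~\ref{decay} and~\ref{analyticity}.

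The correlation at time $n$ of $\Psi_1$ and $\Psi_2$ equals that of $\Psi_1\circ T^j$ and $\Psi_2\circ T^j$. Replace these by $\Psi_i\circ T^j\circ\iota$, which depend only on $x$, and apply Theorem~\ref{decay}. The correlation is then $O(\kappa^{j\alpha}+\tau^nA^{j\alpha})$. Take $j=\lfloor cn\rfloor$ with $c>0$ small.
\end{proof}

\section{Examples}\label{examples}

We begin by locating the maps for which the conjecture of \cite{BC1} can fail. Item (ii) below also answers \cite[Question E]{BC1}, on the density of potentials without a gap, for all maps with dense pre-images. Positively expansive maps with a repelling periodic point were treated in \cite{BC2}.

\begin{Prop}\label{signs}
Fix $s\in(0,1]$.
\begin{enumerate}[label={\textup{(\roman*)}},itemsep=0pt]
\item If some ergodic measure has a negative exponent, then there is a nonempty $C^0$-open set of potentials in $\Lambda^s$ with no gap on $\Lambda^s$.
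\item Suppose that $f$ has dense pre-images. The potentials in $\Lambda^s$ with no gap on $\Lambda^s$ are $C^0$-dense if and only if $f$ has no ergodic expanding measure.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Let $\chi(\mu)<0$. By Lemma~\ref{dual} there is a continuous $g$ with $\LL_g1=1$ and $F(\mu)+\int g\,d\mu-s\chi(\mu)>0$. For this potential $Q(s)>0=Q(0)$. The inequality $Q(s)>Q(0)$ is $C^0$-open, and it excludes a gap by Theorem~\ref{radius}.

(ii) If there is no expanding measure, no potential has a gap, by Theorem~\ref{gap}. Otherwise $\int a_N\,d\mu<0$ for some $\mu$ and $N$. Let $\|\phi+ta_N\|_0<1$ with $t$ large. Since $F-s\chi$ is bounded, a measure $\eta$ attaining $Q(s)$ has $\int a_N\,d\eta<0$, and so $\chi(\eta)>0$. Hence $Q(s)<Q(0)$, and Proposition~\ref{dense} gives a gap for every such $\phi\in\Lambda^s$.
\end{proof}

A counterexample must therefore have a zero exponent and no negative one. The next two examples belong to the family of real analytic maps of $\mathbb T^2$
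\[
f_t(x,y)=\Big(5x,\ 5y-\frac t{2\pi}\cos^2(\pi x)\sin(2\pi y)\Big),\qquad0\leq t<5 .
\]
The derivative is triangular, with diagonal entries $5$ and
\[
c_t(x,y)=5-t\cos^2(\pi x)\cos(2\pi y)>0 .
\]
So $f_t$ is a local diffeomorphism of degree $25$, and for ergodic $\mu$
\[
\chi(\mu)=\min\Big\{\log5,\int\log c_t\,d\mu\Big\}.
\]

Each $f_t$ is strongly topologically mixing. Indeed, the circle $\{x=1/2\}$ is invariant, and the map on it is $y\mapsto5y$. A nonempty open set contains a vertical segment that is eventually mapped into this circle. So some image of the set contains the whole circle. Being open, that image contains a vertical strip, and a later image is $\mathbb T^2$.

\begin{Ex}[Proof of Theorem~\ref{counter}]
Let $f(x,y,z)=(f_4(x,y),5z)$ on $\mathbb T^2\times\mathbb T^{m-2}$. This map is strongly topologically mixing. It is not uniformly expanding, because its derivative at the fixed point $0$ has the eigenvalue $1$.

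We have $c_4\geq1$, with equality only at $x=y=0$. So no ergodic measure has a negative exponent, and those with $\chi=0$ are carried by $Z=\{x=y=0\}$. The set $Z$ is a proper compact invariant subset of the invariant torus $W=\{y=0\}$, on which $f$ is multiplication by $5$.

Let $\phi$ be any H\"older potential. By Ruelle's theorem for expanding maps \cite[Chapter 12]{VO}, $(f|_W,\phi|_W)$ has a unique equilibrium state, and its support is $W$. The expansive map $f|_Z$ also has an equilibrium state, which must be a different measure. Hence
\[
P_{f|_Z}(\phi)<P_{f|_W}(\phi)\leq P_f(\phi).
\]
So every H\"older potential satisfies (H1), and $s_*=\infty$. Theorems~\ref{gap} and~\ref{formalism} give a gap on every $\Lambda^s$ containing $\phi$. This proves Theorem~\ref{counter}. By Theorem~\ref{analyticity}, moreover, no H\"older potential has a phase transition.
\end{Ex}

The second example shows that the H\"older exponent must sometimes be lowered, even for the zero potential.

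\begin{Ex}
Let $4<t<5$ and $\phi=0$, so that $Q(0)=\log25$. We check that $\phi$ is $\sigma$-hyperbolic for a suitable metric and some $\sigma$.

Put $\gamma(x)=5-t\cos^2(\pi x)$. Then $5\sin^2(\pi x)\leq\gamma\leq\min\{5,c_t\}$, and so $\int\log\gamma\,dx\geq\log(5/4)$. In the metric $R^2dx^2+dy^2$ the off-diagonal entry of $Df_t$ is $O(1/R)$. For large $R$ we thus have $a_1(x,y)\leq\omega(x)$, where $\omega=-\log\gamma+\frac12\log(5/4)$. Choose $\sigma$ with $\int\omega\,dx<\log\sigma<0$.

The empirical measures of a point outside $\Sigma_\sigma$ accumulate on some $\mu$ whose projection $\bar\mu$ to the $x$-circle satisfies $\int\omega\,d\bar\mu\geq\log\sigma$. This inequality defines a compact set of invariant measures of $x\mapsto5x$ that does not contain Lebesgue measure. Their entropies are therefore at most $\log5-c$, for some $c>0$. The fiber maps are circle coverings of degree $5$, so the fibers have topological entropy $\log5$. By \cite{LW}, $h_\mu(f_t)\leq\log25-c$.

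By a theorem of Bowen \cite[Theorem 2]{Bo}, the set of points whose empirical measures accumulate on some measure of entropy at most $H$ has topological entropy at most $H$. Hence
\[
P_{f_t}(0,M\setminus\Sigma_\sigma)\leq\log25-c<Q(0)\leq P_{f_t}(0),
\]
as claimed. So there is a gap for small exponents. However, the Dirac mass at the origin has $F=0$ and $\chi=\log(5-t)<0$, which gives
\[
s_*\leq\frac{\log25}{|\log(5-t)|}\longrightarrow0\qquad\text{as }t\to5 .
\]
Thus, for every $\alpha>0$, there is a strongly topologically mixing map with a smooth hyperbolic potential that has no gap on $\Lambda^\alpha$.
\end{Ex}

The last example shows that the folding entropy cannot be replaced by the metric entropy in Theorems~\ref{radius} and~\ref{gap}.

\begin{Ex}
Let $(\Psi_\theta)_{\theta\in[0,1]}$ be a smooth isotopy of $\mathbb T^2$ with $\Psi_0=\mathrm{id}$, such that $z\mapsto2\Psi_1(z)$ has entropy greater than $\log12$. For instance, take $\Psi_1=\frac12H$ on a small disc around $0$, where $H$ is an orientation preserving diffeomorphism of the disc with a horseshoe on $13$ symbols. Let $\theta:\mathbb T^1\to[0,1]$ be smooth and supported in $(-\eps,\eps)$, with $\theta(0)=1$. Put
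\[
f(x,z)=\big(3x,\ 2\Psi_{\theta(x)}(z)\big),\qquad\phi=0 .
\]
This map has degree $12$. It is strongly topologically mixing by the argument given for $f_t$.

A folding equilibrium state $\mu$ has $F(\mu)=\log12$, so $p_\mu\equiv1/12$. By \eqref{pmu}, it projects to Lebesgue measure on the circle. If it is ergodic, then
\[
\chi(\mu)\geq\min\{\log3,\ \log2-C\eps\},
\]
where $C$ depends only on the isotopy. For small $\eps$ condition (c) holds, and so $\LL_{f,0}$ has a spectral gap on some H\"older space.

Nevertheless, the invariant fiber $\{x=0\}$ gives $P_f(0)>\log12=\log\lambda_{f,0}$. By Lemma~\ref{Fh}, every ergodic expanding measure has entropy at most $\log12$. So no ergodic equilibrium state is expanding, and $\mu_{f,0}$ is not an equilibrium state.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{AfRS} S. M. Afonso, V. Ramos and J. Siqueira, \emph{Equilibrium states for non-uniformly hyperbolic systems: statistical properties and analyticity}, arXiv:1908.00066.

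\bibitem{AlRS} J. F. Alves, V. Ramos and J. Siqueira, \emph{Equilibrium stability for non-uniformly hyperbolic systems}, Ergodic Theory Dynam. Systems 39 (2019).

\bibitem{ABL} A. B. Antonevich, V. I. Bakhtin and A. V. Lebedev, \emph{T-entropy and variational principle for the spectral radius of transfer and weighted shift operators}, arXiv:0809.3116.

\bibitem{BBCS} C. Bocker, R. Bortolotti, A. Castro and S. Santana, \emph{Regularity, linear response formula and differentiability of the free energy for non-uniformly expanding local homeomorphisms}, arXiv:2410.12038.

\bibitem{BC1} T. Bomfim and V. Carneiro, \emph{Thermodynamical and spectral phase transition for local diffeomorphisms in the circle}, Nonlinearity 36 (2023); arXiv:2106.08436.

\bibitem{BC2} T. Bomfim and V. Carneiro, \emph{Density of spectral gap property for positively expansive dynamics and smooth potentials, with applications to the phase transition problem}, arXiv:2505.23934.

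\bibitem{BCV} T. Bomfim, A. Castro and P. Varandas, \emph{Differentiability of thermodynamical quantities in non-uniformly expanding dynamics}, Adv. Math. 292 (2016).

\bibitem{BF} T. Bomfim and A. Fernandes, \emph{Phase transitions for transitive local diffeomorphism with break points on the circle and H\"older continuous potentials}, arXiv:2310.07034.

\bibitem{Bo} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. 184 (1973).

\bibitem{CL} J. Campbell and Y. Latushkin, \emph{Sharp estimates in Ruelle theorems for matrix transfer operators}, Comm. Math. Phys. 185 (1997).

\bibitem{CV} A. Castro and P. Varandas, \emph{Equilibrium states for non-uniformly expanding maps: decay of correlations and strong stability}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013).

\bibitem{DL} A. Delplanque and H. Li, \emph{Strong positive recurrence for strongly entropy expanding maps}, arXiv:2610.29814.

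\bibitem{Go} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math. Dokl. 10 (1969).

\bibitem{GL} V. M. Gundlach and Y. Latushkin, \emph{A sharp formula for the essential spectral radius of the Ruelle transfer operator on smooth and H\"older spaces}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem{He} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993).

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{KL} G. Keller and C. Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999).

\bibitem{Kl} B. Kloeckner, \emph{Extensions with shrinking fibers}, Ergodic Theory Dynam. Systems 41 (2021).

\bibitem{LW} F. Ledrappier and P. Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. 16 (1977).

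\bibitem{LP} \'E. Le Page, \emph{Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, in Lecture Notes in Math. 928, Springer, 1982.

\bibitem{LWZ} Z. Li, W. Wu and Y. Zhu, \emph{Preimage pressure, stable pressure and equilibrium states}, J. Differential Equations 269 (2020).

\bibitem{Liu} P.-D. Liu, \emph{Ruelle inequality relating entropy, folding entropy and negative Lyapunov exponents}, Comm. Math. Phys. 240 (2003).

\bibitem{Pe} Ya. Pesin, \emph{Dimension Theory in Dynamical Systems}, University of Chicago Press, 1997.

\bibitem{PV} V. Pinheiro and P. Varandas, \emph{Thermodynamic formalism for expanding measures}, preprint, 2022.

\bibitem{RV} V. Ramos and M. Viana, \emph{Equilibrium states for hyperbolic potentials}, Nonlinearity 30 (2017).

\bibitem{Ru} D. Ruelle, \emph{Positivity of entropy production in nonequilibrium statistical mechanics}, J. Statist. Phys. 85 (1996).

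\bibitem{VO} M. Viana and K. Oliveira, \emph{Foundations of Ergodic Theory}, Cambridge University Press, 2016.

\bibitem{WZ} W. Wu and Y. Zhu, \emph{On preimage entropy, folding entropy and stable entropy}, Ergodic Theory Dynam. Systems 41 (2021).

\end{thebibliography}

\end{document}
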